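\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\opseg}{\ensuremath{\mathtt{segment}}}
\newcommand{\opcol}{\ensuremath{\mathtt{color}}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bwname}{\textsc{Bandwidth}}
\newcommand{\voname}{\textsc{Vector Ordering}}
\newcommand{\mgname}{\textsc{Margins}}

\title{Bandwidth on Shallow Trees and Unions of Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that \bwname{} is NP--complete on trees of diameter at most $9$, and on graphs that become
a disjoint union of cliques after deleting $17$ vertices. Hence, unless P${}={}$NP, it is not in XP when
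parameterized by treedepth or by cluster vertex deletion number. This answers two questions of
Gima, Kim, K\"ohler, Melissinos and Vasilakis. We also treat the three other parameters they ask about.
The problem is W[1]--hard for twin cover number and for modular--width, and it is in XP for twin cover
number and for vertex integrity. It is not fixed parameter tractable for vertex integrity, unless
nondeterministic machines that run in polynomial time and linear space can be simulated in subexponential time.
Our main tool is the division of positions into segments and colors from the exact algorithms of Cygan and Pilipczuk.
\end{abstract}

\section{Introduction}\label{s:intro}

The \bwname{} problem is hard even on trees, so the search for tractable cases has turned to graph
parameters that are much more restrictive than treewidth. For several of them its complexity has remained unknown.

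An {\em ordering} of an $n$--vertex graph $G$ places the vertices at $n$ consecutive integers, called {\em positions}.
It is a {\em $b$-ordering} if the ends of every edge are at most $b$ apart.
In \bwname{} we are given $G$ and $b$, and we have to decide whether a $b$-ordering exists.

The {\em treedepth} of $G$ is the least number of levels of a rooted forest on $V(G)$ in which every edge of $G$
joins a vertex to its ancestor. The {\em cluster vertex deletion number} is the least size of a set $S$ such that
every component of $G-S$ is a clique. If we also require that the vertices of each such clique have the same
neighbours in $S$, we get the {\em twin cover number}. The {\em vertex integrity} is the minimum, over all $S$,
of $|S|$ plus the size of a largest component of $G-S$. About {\em modular--width} we only need to know that it is
at most $2^k+k$ when the twin cover number is $k$ \cite{modular}. A problem with parameter $k$ is
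fixed parameter tractable (FPT) if it can be solved in time $f(k)n^{O(1)}$, and it is in XP if it can be solved in time $n^{f(k)}$.

\bwname{} is NP--complete on trees of maximum degree three \cite{ggjk} and on caterpillars with hair length
three \cite{monien}. The trees in these reductions have unbounded diameter, and for trees of diameter at most $4$
there is a polynomial algorithm \cite{diam4}. With parameter $b$ the problem is hard for every level of the
$W$ hierarchy \cite{bfh}, although it has an FPT approximation \cite{cln}.
Fellows et al.\ \cite{vc} showed that it is FPT for vertex cover number, and Gima et al.\ \cite{gap} showed that it
is W[1]--hard for treedepth. The closest earlier work is that of Gima, Kim, K\"ohler, Melissinos and
Vasilakis \cite{cvd}. They proved that the problem is W[1]--hard for cluster vertex deletion number, but FPT if the
clique number is a parameter as well. They ask whether it is in XP for treedepth or for cluster vertex deletion
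number, and what happens for twin cover number, modular--width and vertex integrity.

In this paper we answer both questions about XP in the negative, assuming P${}\neq{}$NP. \bwname{} is NP--complete on trees of
diameter at most $9$ and treedepth at most $5$ (Theorem \ref{thm:tree}), and on graphs of cluster vertex deletion
number at most $17$ (Theorem \ref{thm:cvd}). For twin cover number the problem is W[1]--hard and in XP, and the
hardness carries over to modular--width (Theorems \ref{thm:twin} and \ref{thm:twinxp}).
For vertex integrity it is in XP, and an FPT algorithm would give a subexponential simulation of all nondeterministic
machines that use polynomial time and linear space (Theorems \ref{thm:vixp} and \ref{thm:vi}).
The last lower bound rests on a less standard assumption than the others, and we do not derive it from
FPT${}\neq{}$W[1]. We do not decide membership in XP for modular--width.\footnote{None of our results assumes the
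Exponential Time Hypothesis. For the recent subexponential algorithms for CNF formulas of bounded width,
see \cite{aftereth}.}

Our starting point is the idea behind the exact algorithms of Cygan and Pilipczuk \cite{cpwg,cp}.
They describe a position by a segment and a color, and observe that, once the segments of the vertices are known,
the edges only constrain the order of the colors. One may think of segments as machines and of colors as time.
Our parameters bound the diameter, and hence the number of machines, but they do not bound the length of the schedule.
We therefore encode hard problems along the colors. The resulting gadgets resemble the two--machine flow shop \cite{johnson}
and the assembly flow shop \cite{assembly}. A different link between scheduling and directed bandwidth is studied in \cite{bm}.

Section \ref{s:tools} collects the tools. Section \ref{s:trees} deals with trees, and Section \ref{s:vi} applies the
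same construction to vertex integrity. Section \ref{s:cliques} concerns twin cover and cluster vertex deletion.
We write $[k]$ for $\{1,\ldots,k\}$. Statements marked with $\clubsuit$ are proved in Appendix \ref{a:proofs}.

\section{Segments, colors and frames}\label{s:tools}

Fix $b \geq 1$. For $x \in \Z$ let $\opseg(x) = \lceil x/b \rceil$ and $\opcol(x) = x - (\opseg(x)-1)b \in [b]$.
The segment and the color of a vertex are those of its position. The next lemma is the observation of \cite{cpwg,cp},
stated for segments of length $b$ instead of $b+1$.

\begin{lemma}\label{lem:color}
Let $x<y$ be integers. Then $y-x \leq b$ iff either $\opseg(y)=\opseg(x)$, or $\opseg(y)=\opseg(x)+1$ and $\opcol(y)\leq\opcol(x)$.
\end{lemma}

\begin{proof}
We have $y-x = b(\opseg(y)-\opseg(x)) + \opcol(y)-\opcol(x)$, and two colors differ by less than $b$.
\end{proof}

As is usual in reductions to \bwname{} \cite{ggjk,monien}, we use large stars as barriers.

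\begin{lemma}\label{lem:star}
Let $z$ have exactly $2b$ neighbours. In every $b$-ordering, $z$ and its neighbours fill an interval of
$2b+1$ positions, and every connected set of other vertices lies on one side of this interval.
\end{lemma}

\begin{proof}
At most $2b$ other positions are within distance $b$ of $z$, so the neighbours take all of them. No edge is long enough to
pass over the interval.
\end{proof}

In Section \ref{s:cliques} we work in the segments $1$ and $2$, block some of their positions, and restrict
each vertex to an interval. We now show that such restrictions can be enforced with few extra vertices of high degree.

\begin{definition}\label{def:frame}
Let $\Gamma \subseteq [b]$ contain $b$. A {\em post} is an integer in $[-b,3b]$ whose color is in $\Gamma$.
A {\em cell} is the set, possibly empty, of integers strictly between two consecutive posts of $[0,2b]$.
A {\em framed instance} consists of $b$, $\Gamma$ and:
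\begin{enumerate}
\item a family of cells, called {\em holes};
\item a graph $G$ with as many vertices as there are positions in the holes;
\item for each vertex a {\em range}, which is a nonempty sequence of consecutive holes.
\end{enumerate}
A {\em solution} is a bijection from $V(G)$ to the union of the holes that puts every vertex in its range and
gives every edge length at most $b$.
\end{definition}

\begin{lemma}\label{lem:frame}
Given a framed instance, one can construct in time polynomial in $b$ a graph $G'$ and a set $S$ of $4|\Gamma|+1$
vertices such that:
\begin{enumerate}
\item $G'-S$ consists of $G$ and isolated vertices;
\item vertices of $G$ with the same range have the same neighbours in $S$;
\item $G'$ has a $b$-ordering iff the framed instance has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $G$ a vertex $g_x$ for every integer $x \in [-2b,4b]$ outside the holes, and let $S$ consist of those $g_x$ for which
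$x$ is a post. Join $g_x$ and $g_y$ if $0<|x-y|\leq b$ and at least one of $x,y$ is a post.
For $v\in V(G)$, let $l$ be the post just before the first hole of its range and $r$ the post just after the last one.
Join $v$ to $g_{l+b}$ and $g_{r-b}$. The first two claims are clear. Since $r-l\leq 2b$, a solution extends to a
$b$-ordering by placing each $g_x$ at $x$.

Conversely, let $\pi$ be a $b$-ordering of $G'$. The closed neighbourhoods of $g_{-b}$ and $g_{3b}$ are
$U^-=\{g_x : x\leq 0\}$ and $U^+=\{g_x: x \geq 2b\}$, and Lemma \ref{lem:star} applies to both.
The set $U$ of remaining vertices is connected. Indeed, $g_b$ is adjacent to every other $g_x$ in $U$, and for each
$v \in V(G)$ one of $l+b$, $r-b$ lies strictly between $0$ and $2b$. As $g_b$ has neighbours in $U^-$ and in $U^+$,
the set $U$ lies between them. After a shift and possibly a reflection, $U^-$ fills $[-2b,0]$, $U$ fills $[1,2b-1]$
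and $U^+$ fills $[2b,4b]$.

Let $y \leq 0$ be a post. The closed neighbourhood of $g_y$ contains the $b-y+1$ vertices $g_{y-b},\ldots,g_0$ of $U^-$.
One of them has position at most $y-b$, so $\pi(g_y)\leq y$. The edges $g_yg_{y+b}$ propagate this inequality to all posts.
The same argument starting from $U^+$ gives $\pi(g_y)\geq y$. Thus $\pi(g_y)=y$ for every post $y$.

It follows that every $v\in V(G)$ lies between its posts $l$ and $r$. Likewise, if $x$ lies in a cell that is not a hole and is bounded by posts
$l<r$, then $g_x$ is adjacent to $g_{l+b}$ and $g_{r-b}$, so it stays in this cell. These vertices fill all cells that are not
holes. Therefore $\pi|_{V(G)}$ is a solution.
\end{proof}

\section{Trees of bounded diameter}\label{s:trees}

In this section we show that a shallow tree can test all prefix sums of a sequence of vectors.

\subsection{Preliminaries}

\begin{definition}
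In \voname{} we are given vectors $v_1,\ldots,v_m\in\Z^r$ written in unary. We ask whether they can be permuted so that
every prefix sum is nonnegative in all coordinates.
\end{definition}

The following reduction is the standard one for the stock size problem \cite{stock}.

\begin{lemma}\label{lem:vo}
\voname{} is NP--hard for $r=2$.
\end{lemma}

\begin{proof}
In \textsc{3-Partition} we are given integers $s_1,\ldots,s_{3q}$ with $B/4<s_i<B/2$ and with sum $qB$, and we ask for a partition
into $q$ groups of sum $B$. This is NP--hard for unary input \cite{gj}. Take the vector $(0,B)$, the vectors $(s_i,-s_i)$,
and $q$ copies of $(-B,B)$. A valid order must start with $(0,B)$, and from then on the two coordinates of a prefix sum add up to $B$.
So $(-B,B)$ can be appended only when the first coordinate equals $B$, and it resets this coordinate to $0$.
Hence the copies of $(-B,B)$ split the numbers into groups of sum $B$. Conversely, every partition gives a valid order of this form.
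\end{proof}

\subsection{The construction}

Take an instance of \voname{} and let $W$ be one more than the largest absolute value of an entry.
We may assume that $\sum_i v_i\geq 0$, as otherwise the answer is negative. Put
\[ b=(m+1)W, \qquad p_{i,j}=W-v_i[j] \quad (i\in[m],\ j\in[r]). \]
Then $1\leq p_{i,j}<2W$ and $\sum_i p_{i,j}\leq mW\leq b-1$.

The tree $T$ has a {\em spine}, which is a path $z_{-1},z_0,z_1,\ldots,z_{r+3}$. For each $i\in[m]$ it has a path
$c_i,u_{i,0},u_{i,1},\ldots,u_{i,r}$, with $c_i$ adjacent to $z_1$. Finally we attach leaves as follows, for all $i \in [m]$ and $j\in[r]$:
\begin{center}
\begin{tabular}{l|cc|ccccc}
vertex & $c_i$ & $u_{i,j-1}$ & $z_{-1}$ & $z_1$ & $z_2$ & $z_{j+2}$ & $z_{r+3}$\\ \hline
new leaves & $W$ & $p_{i,j}-1$ & $2b-1$ & $W-1$ & $2b-2m-2$ & $b-1-\sum_i p_{i,j}$ & $b$
\end{tabular}
\end{center}
Below, the leaves of a vertex always mean these new leaves. The $i$-th path with its leaves is the $i$-th {\em branch}.

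Let $T'$ be the component of $T-z_0$ containing $z_1$, and let the {\em level} of a vertex of $T'$ be its distance from $z_0$.
The $i$-th branch has $p_{i,j}$ vertices at level $j+3$. Each of the levels $4,\ldots,r+4$ has exactly $b$ vertices, and the levels $1,2,3$
together have
\[ 3+2m+mW+(W-1)+(2b-2m-2)=3b \]
vertices.

\begin{lemma}\label{lem:tree1}
If the vectors have a valid order, then $T$ has a $b$-ordering.
\end{lemma}

\begin{proof}
Assume that $v_1,\ldots,v_m$ is a valid order. Place each $z_s$ at $sb$, and fill the rest of $[-2b,0]$ with the leaves of $z_{-1}$.
Place $c_i,u_{i,0},\ldots,u_{i,r}$ at color $iW$ in the segments $2,3,\ldots,r+3$, respectively.

In the segment $1$ the leaves of $z_1$ get the colors $1,\ldots,W-1$, and the leaves of $c_i$ get the colors $iW,\ldots,(i+1)W-1$.
The leaves of $z_2$ fill the rest of the segments $2$ and $3$. The leaves of $z_{r+3}$ fill the segment $r+4$.

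In the segment $j+3$, for $j\in[r]$, give the lowest free colors to the leaves of $u_{1,j-1}$, then to those of $u_{2,j-1}$, and so on.
As the order is valid, the first $i$ branches need $\sum_{i'\leq i}(p_{i',j}-1)\leq iW-i$ colors, and $iW-i$ colors below $iW$ were free.
So the leaves of $u_{i,j-1}$ get colors below $iW$. The leaves of $z_{j+2}$ fill the rest of this segment.
By Lemma \ref{lem:color}, all edges have length at most $b$.
\end{proof}

\begin{lemma}\label{lem:tree2}
If $T$ has a $b$-ordering, then the vectors have a valid order.
\end{lemma}

\begin{proof}
First we determine the segments. By Lemma \ref{lem:star} we may assume that $z_{-1}$ and its neighbours fill $[-2b,0]$
and that $T'$ fills $[1,(r+4)b]$. The position of $z_0$ is at most $0$, so a vertex at level $s$ has position at most $sb$.
For $3 \leq s\leq r+4$ there are exactly $sb$ vertices at levels up to $s$. Hence the levels $1,2,3$ together fill the segments $1,2,3$, and each level $s\geq4$
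fills the segment $s$.

In particular, the position $(r+4)b$ holds a leaf of $z_{r+3}$. This forces $z_s$ to be at $sb$ for every $s\geq 0$.
So the leaves of $z_2$ lie in the segments $2$ and $3$. Since $u_{i,1}$ lies in the segment $4$, the vertex $u_{i,0}$ lies in the segment $3$
and $c_i$ lies in the segment $2$. Counting also $z_2$ and $z_3$, we have found $2b$ vertices in the segments $2$ and $3$.
Therefore the leaves of every $c_i$ lie in $[1,b-1]$.

Now we look at the colors. Let $\tau_i=\opcol(c_i)$ and renumber the branches so that $\tau_1<\ldots<\tau_m$.
By Lemma \ref{lem:color}, the $(m-i+1)W$ leaves of $c_i,\ldots,c_m$ lie in $[\tau_i,b-1]$, and thus $\tau_i\leq iW$.
By the same lemma, colors do not increase along the path from $c_i$ to a vertex of its branch at level $j+3$.
So in the segment $j+3$ all vertices of the first $i$ branches have colors at most $\tau_i$, which gives
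\[ \sum_{i'\leq i}(W-v_{i'}[j]) \leq \tau_i\leq iW \qquad \text{for all } i\in[m],\ j\in[r]. \]
This says that $v_1,\ldots,v_m$ is a valid order.
\end{proof}

\begin{theorem}\label{thm:tree}
\bwname{} is NP--complete on trees of diameter at most $9$ and treedepth at most $5$.
\end{theorem}

\begin{proof}
The problem is clearly in NP. Apply Lemmas \ref{lem:vo}--\ref{lem:tree2} with $r=2$; the tree $T$ has $8b+1$ vertices.
The leaves of $z_5$ are at distance $5$ from $z_1$, and all other vertices are at distance at most $4$ from it. So the diameter is at most $9$.
For treedepth, remove first $z_1$, then $z_3$ and all $u_{i,0}$, and then $z_4$. Each of these three rounds removes at most one vertex from each component,
and only stars and isolated vertices remain.
\end{proof}

\section{Vertex integrity}\label{s:vi}

\subsection{The XP algorithm}

We use a simplified form of the search over partial bucket functions from \cite{cp}, and identify symmetric states.

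\begin{theorem}\label{thm:vixp}
\bwname{} can be solved in time $n^{f(k)}$ on graphs of vertex integrity $k$, for a computable function $f$.
\end{theorem}

\begin{proof}
Components can be treated separately, so let $G$ be connected. Find by brute force a set $S$ of at most $k$ vertices such that all components of $G-S$
have at most $k$ vertices. A path in $G$ has at most $M=k+(k+1)k$ vertices. The first and the last vertex of an ordering are joined by a path,
so we may reject if $n>Mb$. Thus the positions $1,\ldots,n$ meet at most $M$ segments.

Sort the positions by increasing color, breaking ties by decreasing segment. A {\em state} is a pair $(A,\phi)$ with $A\subseteq V(G)$ and $\phi:A\to[M]$.
Let $s$ be the segment of the $(|A|+1)$-st position in the sorted order. A {\em successor} of the state is obtained by adding a vertex $v\notin A$ with $\phi(v)=s$,
provided that $\phi(u)\in\{s,s+1\}$ for all neighbours $u\in A$ of $v$. By Lemma \ref{lem:color}, $b$-orderings correspond exactly to sequences of $n$ successor steps
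starting at the empty state.

Two components of $G-S$ have the same {\em type} if some isomorphism between them preserves neighbourhoods in $S$. Identify each component with a fixed representative
of its type. The {\em signature} of a state consists of its restriction to $S$ and, for every type and every partial function from its representative to $[M]$,
the number of components carrying this function. There are at most $n^{f(k)}$ signatures for a suitable $f$. States with equal signatures are related by an automorphism of $G$,
so their successors have the same signatures. It is therefore enough to explore one state for each signature.
\end{proof}

\subsection{The lower bound}

A graph of vertex integrity $k$ is described, up to isomorphism, by $f(k)\log n$ bits. This leaves little room for a reduction from \textsc{Clique}.
Instead we simulate long computations on short inputs. Removing the spine from the tree of Section \ref{s:trees} shows that its vertex integrity is $O(rW)$,
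so we need instances of \voname{} with bounded dimension and bounded entries.

A {\em Petri net} has finitely many places, which hold tokens, and finitely many transitions $\alpha\to\beta$, where $\alpha$ and $\beta$ are sets of places.
A transition can fire if every place of $\alpha$ holds a token. It then removes one token from each place of $\alpha$ and adds one to each place of $\beta$.
A {\em task} specifies the initial tokens and a multiplicity for each transition, and its {\em size} is the sum of all these numbers.
It is {\em feasible} if some firing sequence uses every transition exactly as many times as its multiplicity says.

\begin{lemma}\label{lem:petri}
For a fixed Petri net, a task of size $m$ can be turned in time polynomial in $m$ into an equivalent instance of \voname{} with at most $2m$ vectors,
fixed dimension, and entries in $\{-1,0,1\}$.
\end{lemma}

\begin{proof}
Use one coordinate for each place and one for each transition. Take a unit vector for each initial token. For a transition $t=(\alpha\to\beta)$ of multiplicity $m_t$,
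take $m_t$ copies of the {\em opening} vector $\mathbf 1_t-\mathbf 1_\alpha$ and $m_t$ copies of the {\em closing} vector $\mathbf 1_\beta-\mathbf 1_t$.
A firing sequence gives a valid order: list the unit vectors, and then replace each firing by its opening and closing vectors.

Conversely, read a valid order and fire $t$ at each of its opening vectors. Because of the coordinate $t$, no prefix has more closing than opening vectors of $t$.
So the number of tokens in a place is always at least the corresponding coordinate of the prefix sum, and every firing is legal.
\end{proof}

A {\em counter machine} is a nondeterministic finite automaton with finitely many counters. An instruction changes the state from $q$ to $q'$ and increments a counter,
decrements a positive counter, or checks that a counter is zero. A run {\em accepts} if it ends in the final state $q_f$.
We assume that the instructions leaving $q_f$ are loops, one for each counter, which check it for zero.
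An accepting run is {\em $B$-short} if it has at most $B$ steps, no counter ever exceeds $B$, and all counters end at zero.
The way of enforcing the checks in the next proof is borrowed from Czerwi\'nski et al.\ \cite{petri}.

\begin{lemma}\label{lem:counter}
For every counter machine there is a Petri net with the following property. Given $B\geq 1$ and initial counter values at most $B$, one can compute in time polynomial in $B$ a task of size $O(B^2)$
which is feasible if the machine has a $B$-short accepting run, and infeasible if it has no accepting run.
\end{lemma}

\begin{proof}
There is a place for each state and for each check instruction, there are places $x,\bar x,x^1,x^2$ for each counter $x$, and there are two places $\mathtt{run}$ and $\mathtt{stop}$.
At the start, $\mathtt{run}$ and the initial state hold one token each, $x$ holds the value of the counter, and $\bar x$ holds $B$ minus this value.

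An increment of $x$ becomes the transition $\{q,\bar x\}\to\{q',x\}$, and a decrement becomes $\{q,x\}\to\{q',\bar x\}$.
A check $I$ of $x$ becomes the two transitions $\{q\}\to\{I,x^1\}$ and $\{I,x^2\}\to\{q'\}$.
Call all these transitions {\em ordinary}, let $d$ be their number, and give each of them multiplicity $B$.
The remaining transitions are listed below; the first three exist for each counter $x$.
\begin{center}
\begin{tabular}{cll}
 & transition & multiplicity\\ \hline
(1) & $\{\mathtt{run},x^1,\bar x\}\to\{\mathtt{run},x^1,x\}$ & $B^2$\\
(2) & $\{\mathtt{run},x^1\}\to\{\mathtt{run},x^2\}$ & $B$\\
(3) & $\{\mathtt{run},x^2,x\}\to\{\mathtt{run},x^2,\bar x\}$ & $B^2$\\
(4) & $\{\mathtt{run},q_f\}\to\{\mathtt{stop}\}$ & $1$\\
(5) & $\{\mathtt{stop}\}\to$ all places except $\mathtt{run}$ & $dB$
\end{tabular}
\end{center}

Take a $B$-short accepting run and extend it with loops at $q_f$ until each counter is checked exactly $B$ times. No instruction is used more than $B$ times.
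Follow this run in the net. During each check, fire (1) $B$ times, (2) once, and (3) $B$ times. Then fire (4) and all copies of (5).
This supplies enough tokens for the unused copies of the ordinary transitions.

Conversely, take a firing sequence with the required multiplicities. All firings of (1)--(3) precede the firing of (4), and all firings of (5) follow it.
Before (4), the places $x$ and $\bar x$ together hold $B$ tokens, and there is exactly one token on the places of states and checks.
Moreover, $x^1$ and $x^2$ together hold one token during a check of $x$, and none at other times. When (4) fires, the net is in $q_f$, so no check is in progress.
By the multiplicity of (2), each counter $x$ has been checked exactly $B$ times. A single check can fire each of (1) and (3) at most $B$ times.
As both have multiplicity $B^2$, every check fires each of them exactly $B$ times. So $x$ is empty before and after every check, and the firings before (4) describe an accepting run.
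\end{proof}

\begin{theorem}\label{thm:vi}
Assume that \bwname{} on trees is FPT for vertex integrity. Let $L$ be accepted by a nondeterministic Turing machine that runs simultaneously in polynomial time and linear space.
Then for every $\varepsilon>0$ membership in $L$ can be decided deterministically in time $O(2^{\varepsilon\ell})$, where $\ell$ is the length of the input.
\end{theorem}

\begin{proof}
We may assume that the Turing machine has one tape, with symbols $1,\ldots,\gamma$. Fix an integer $h$ and cut the tape into $h$ blocks of $O(\ell/h)$ cells.
We apply the usual simulation by counters \cite{minsky} to each block. A block is kept as two stacks: the cells to the left of the head, and the other cells.
A stack is kept in a counter, as a number in base $\gamma+1$. The index of the block containing the head is part of the state.
Pushing and popping amount to multiplying and dividing by $\gamma+1$, which takes a number of steps linear in the value when one spare counter is available.
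When the Turing machine accepts, we empty all counters and enter $q_f$.

This counter machine does not depend on the input word, which only determines the initial values of the counters. For words outside $L$ it has no accepting run.
For long enough words in $L$ it has a $B$-short accepting run with $B=2^{\lceil a\ell/h\rceil}$, where the constant $a$ depends only on the Turing machine.

Lemmas \ref{lem:counter}, \ref{lem:petri}, \ref{lem:tree1} and \ref{lem:tree2} now give an equivalent instance of \bwname{}.
For fixed $h$ it is a tree with $O(B^2)$ vertices and constant vertex integrity. So it can be built and solved in time $O(B^c)$, where $c$ does not depend on $h$.
It remains to take $h\geq ac/\varepsilon$.
\end{proof}

For example, the conclusion would allow us to invert in time $O(2^{\varepsilon\ell})$, for every $\varepsilon>0$, every length--preserving function computable in polynomial time and linear space.

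\section{Unions of cliques}\label{s:cliques}

In both reductions of this section a clique represents an item and has to choose between the left and the right end of a framed instance.
One end tests the chosen items and the other end tests the rest.

\subsection{Preliminaries}

\begin{definition}
In \mgname{} we are given a set $\mathcal I$ of items. An item $e$ has a row $i_e\in[k]$, a column $j_e\in[k]$ and a positive integer size $t_e$.
Every row and every column has a nonnegative integer target, and all numbers are written in unary.
We ask for a set of items whose total size in every row and in every column equals its target.
\end{definition}

\begin{lemma}[$\clubsuit$]\label{lem:margins}
\mgname{} is NP--hard, and it is W[1]--hard with parameter $k$.
\end{lemma}

For $X\subseteq\mathcal I$ let $t(X)$ be its total size, $\row_i(X)$ its total size in the rows $1,\ldots,i$, and $\col_j(X)$ its total size in the columns $1,\ldots,j$.
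Let $R_i$ be the sum of the first $i$ row targets and $C_j$ the sum of the first $j$ column targets. Put $\bar C_j=\col_j(\mathcal I)-C_j$ and $K=t(\mathcal I)$.
Then $X$ is a solution iff $\row_i(X)=R_i$ and $\col_j(\mathcal I\setminus X)=\bar C_j$ for all $i,j$.
We assume that $0<R_k=C_k<K$ and $0=\bar C_0\leq\bar C_1\leq\ldots\leq\bar C_k$, since other instances are trivial.
An item $e$ is counted in $k+1-i_e$ prefixes of rows, so
\begin{equation}\label{eq:abel}
\sum_{e\in X} i_et_e=(k+1)t(X)-\sum_{i=1}^k\row_i(X),
\end{equation}
and similarly for columns. Our gadgets only yield inequalities for the prefixes. Identity (\ref{eq:abel}) will allow one further condition to make all of them tight.

\subsection{Twin cover and modular--width}

\begin{theorem}\label{thm:twin}
\bwname{} is W[1]--hard for twin cover number and for modular--width.
\end{theorem}

\begin{proof}
Take an instance of \mgname{} and define
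\[ \Delta(X)=\sum_{e\in X}(j_e-i_e)t_e=\sum_{i=1}^k\row_i(X)-\sum_{j=1}^k\col_j(X), \qquad \Delta^*=\sum_{i=1}^kR_i-\sum_{j=1}^kC_j. \]
Both quantities are at most $kK$ in absolute value. Let $Q=2kK+1$. Represent an item $e$ by a clique with $(Q+j_e-i_e)t_e$ vertices,
so that the cliques of a set $X$ have $\sigma(X)=Qt(X)+\Delta(X)$ vertices. Put $\alpha_k=QR_k+\Delta^*$ and $\beta_k=\sigma(\mathcal I)-\alpha_k$.
These numbers are positive, as $0<R_k<K$. Put $\alpha_0=\beta_0=0$ and, for $0<i<k$,
\[ \alpha_i=\min(\alpha_k,\,QR_i+kK), \qquad \beta_i=\min(\beta_k,\,Q\bar C_i+kK). \]

Let $b=\sigma(\mathcal I)+2k$. Divide the colors into $2k$ blocks of lengths
\[ \alpha_k-\alpha_{k-1},\ \ldots,\ \alpha_1-\alpha_0,\ \beta_1-\beta_0,\ \ldots,\ \beta_k-\beta_{k-1}, \]
each followed by one color of $\Gamma$. The holes are the first $k$ cells of the segment $1$, named $A_k,\ldots,A_1$ from left to right, and the last $k$ cells of the segment $2$,
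named $D_1,\ldots,D_k$. The vertices of the clique of $e$ have the range from $A_{i_e}$ to $D_{j_e}$.

Let $X$ solve \mgname{}. Then $\sigma(X)=\alpha_k$, and the cliques of $X$ from the first $i$ rows have at most $\alpha_i$ vertices.
Sort the cliques of $X$ by row and fill $A_1,A_2,\ldots,A_k$ with them in this order. In the same way, sort the other cliques by column and fill $D_1,\ldots,D_k$.
Every vertex is in its range and every clique is within one segment, so this solves the framed instance.

Conversely, take a solution of the framed instance. The holes of the segment $2$ have larger colors than the holes of the segment $1$.
By Lemma \ref{lem:color}, no clique meets both segments. Let $X$ be the set of items placed in the segment $1$.
From $\sigma(X)=\alpha_k$ and $|\Delta(X)-\Delta^*|<Q$ we get $\Delta(X)=\Delta^*$.
The cliques of $X$ from the first $i$ rows lie in $A_1\cup\ldots\cup A_i$, so $Q\,\row_i(X)-kK\leq QR_i+kK$, and hence $\row_i(X)\leq R_i$.
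Similarly $\col_j(\mathcal I\setminus X)\leq\bar C_j$ for $j<k$, that is, $\col_j(X)\geq C_j$. This holds for $j=k$ too, because $\sigma(X)=\alpha_k$ also gives $t(X)=R_k$.
Summing these inequalities yields $\Delta(X)\leq\Delta^*$, so all of them are tight and $X$ is a solution.

Lemma \ref{lem:frame} gives an equivalent instance of \bwname{} with twin cover number at most $8k+1$. Its modular--width is therefore bounded by a function of $k$ as well.
The claim follows from Lemma \ref{lem:margins}.
\end{proof}

\begin{theorem}[$\clubsuit$]\label{thm:twinxp}
\bwname{} is in XP for twin cover number.
\end{theorem}

\subsection{Cluster vertex deletion}

The previous reduction spends one hole on each prefix. If the vertices of a clique may have different ranges, the order of colors can test all prefixes at once.

Take an instance of \mgname{} and now let $Q=K+1$. The clique of an item $e$ consists of a left part and a right part.
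With $p_e=R_{i_e-1}+1$, the left part has
\[ p_e \text{ \emph{near} vertices}, \qquad p_e+t_e \text{ \emph{far} vertices}, \qquad Qi_et_e-p_e-t_e \text{ \emph{middle} vertices}. \]
The last number is nonnegative, since $p_e\leq K$. The right part is defined in the same way, with $j_e$ and $\bar C$ in place of $i_e$ and $R$.

We add two more cliques, called {\em sentinels}. The left sentinel has only a left part, with $R_k+1$ near vertices and $w$ far vertices. We regard it as belonging to the row $k+1$,
so the formula for $p_e$ applies to it. The right sentinel has only a right part, with $\bar C_k+1$ near vertices and $w$ far vertices.
Here $w$ is the number of vertices in the cliques of all items plus the number of near vertices of both sentinels. Put
\[ \nu=Q\Big((k+1)R_k-\sum_{i=1}^kR_i\Big), \qquad \nu'=Q\Big((k+1)\bar C_k-\sum_{j=1}^k\bar C_j\Big), \qquad b=2w+\nu+\nu'+4. \]
Divide the colors into four blocks, each followed by one color of $\Gamma$. There are six holes:
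\begin{center}
\begin{tabular}{l|cccc}
length of the block & $w$ & $\nu$ & $\nu'$ & $w$\\ \hline
segment $1$ & $A$ & $N$ & --- & $D'$\\
segment $2$ & $D$ & --- & $N'$ & $A'$
\end{tabular}
\end{center}
From left to right they are $A,N,D',D,N',A'$. In a left part, far vertices have the range from $A$ to $D$, middle vertices from $N$ to $D$, and near vertices only $D$.
In a right part, far vertices have the range from $D'$ to $A'$, middle vertices from $D'$ to $N'$, and near vertices only $D'$.
The cliques have $3w$ vertices in total, and we add $w+\nu+\nu'$ isolated vertices with the range from $D'$ to $D$.
This is a framed instance. The reflection $x\mapsto 2b-x$ exchanges the roles of left and right parts.

\begin{lemma}\label{lem:cvd1}
If \mgname{} has a solution, then so does the framed instance.
\end{lemma}

\begin{proof}
Let $X$ be a solution. List its items by nondecreasing row, followed by the left sentinel. In this order, put their left near vertices on the lowest free colors of $D$
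and their left far vertices on the lowest free colors of $A$. The left middle vertices of $X$, and the far vertices of the sentinel that do not fit in $A$, go to $N$.
By (\ref{eq:abel}), the items of $X$ have exactly $\nu$ left far and middle vertices, so $A$ and $N$ become full.

If $e$ is on the list, its last color in $D$ is $\sum_{e'\leq e}p_{e'}$ and its first color in $A$ is $1+\sum_{e'<e}(p_{e'}+t_{e'})$, where $<$ is the order of the list.
The former does not exceed the latter, because $\sum_{e'<e}t_{e'}\geq R_{i_e-1}=p_e-1$.

Place the right parts of $\mathcal I\setminus X$ and the right sentinel symmetrically. Then put the right parts of $X$ in $D'$ and the left parts of $\mathcal I\setminus X$ in $D$.
They fit by the choice of $w$. The isolated vertices fill what is left of $D'$ and $D$.
A clique on our list lies in $A\cup N\cup D'\cup D$, and only its edges between $A$ and $D$ could be too long. The previous paragraph and Lemma \ref{lem:color} show that they are not.
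The other cliques are symmetric.
\end{proof}

\begin{lemma}\label{lem:cvd2}
If the framed instance has a solution, then so does \mgname{}.
\end{lemma}

\begin{proof}
Let $X$ be the set of items whose cliques meet $A\cup N$, and $X'$ the set of those whose cliques meet $N'\cup A'$. By Lemma \ref{lem:color} these sets are disjoint.

Consider the items of $X$ and the left sentinel. For each such $e$ let $\tau_e$ be the largest color of its left near vertices, and sort by increasing $\tau_e$.
All these vertices lie in $D$, so the values $\tau_e$ are distinct and $\sum_{e'\leq e}p_{e'}\leq\tau_e\leq w$.
By Lemma \ref{lem:color}, the vertices of $e$ in $A$ have colors at least $\tau_e$.
The hole $A$ is full and admits only left far vertices. Hence its first $\tau_e-1$ positions hold left far vertices of cliques that precede $e$.

Fix $i\in[k]$ and let $e$ be the first element of the sorted list whose row exceeds $i$. It exists because of the sentinel.
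All earlier elements are items of $X$ from the first $i$ rows, and
\[ \sum_{e'\leq e}p_{e'}-1\ \leq\ \tau_e-1\ \leq\ \sum_{e'<e}(p_{e'}+t_{e'}). \]
Therefore $\row_i(X)\geq\sum_{e'<e}t_{e'}\geq p_e-1\geq R_i$. Symmetrically, $\col_j(X')\geq\bar C_j$ for all $j$.
As $R_k+\bar C_k=K$, we conclude that $X'=\mathcal I\setminus X$, $t(X)=R_k$ and $t(X')=\bar C_k$.

Finally, the $w+\nu$ positions of $A\cup N$ are filled by left far and middle vertices of $X$ and of the left sentinel, so $\nu\leq Q\sum_{e\in X}i_et_e$.
By (\ref{eq:abel}) this means $\sum_i\row_i(X)\leq\sum_iR_i$. Hence $\row_i(X)=R_i$ for all $i$.
Symmetrically, $\col_j(X')=\bar C_j$ for all $j$, and $X$ is a solution.
\end{proof}

\begin{theorem}\label{thm:cvd}
\bwname{} is NP--complete on graphs of cluster vertex deletion number at most $17$.
\end{theorem}

\begin{proof}
The framed instance above has polynomial size, its graph is a disjoint union of cliques, and $|\Gamma|=4$.
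Apply Lemmas \ref{lem:margins}, \ref{lem:cvd1}, \ref{lem:cvd2} and \ref{lem:frame}.
\end{proof}

\appendix

\section{Omitted proofs}\label{a:proofs}

\begin{proof}[Proof of Lemma \ref{lem:margins}]
We reduce from \textsc{Multicolored Clique}: given a graph on the vertex set $[n]$, partitioned into classes $V_1,\ldots,V_h$ with $h\geq3$, is there a clique with one vertex in each class?
This problem is NP--hard, and W[1]--hard with parameter $h$ \cite{mcc}.

As in \cite{binpacking}, we encode vertices by a non--averaging set of integers. Let $s(v)=v+hnv^2$. A sum of at most $h-1$ values $s(v)$, with repetitions allowed,
determines $\sum v$ and $\sum v^2$. Consequently, $s(u)+s(v)$ determines $\{u,v\}$, and a sum of $h-1$ values equals $(h-1)s(v)$ only if all of them equal $s(v)$.

Let $L=4h\cdot s(n)$. The rows are $0,1,\ldots,h$, and the columns are $0$ and the two--element subsets of $[h]$. We add empty rows with target zero to make both numbers equal to $k=\binom h2+1$.
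The items are:
\begin{enumerate}
\item for $v\in V_i$ and $j\neq i$, an item of size $L+s(v)$ in the row $i$ and the column $\{i,j\}$;
\item for $v\in V_i$, an item of size $hL-(h-1)s(v)$ in the row $i$ and the column $0$;
\item for an edge $uv$ between distinct classes $V_i$ and $V_j$, an item of size $L-s(u)-s(v)$ in the row $0$ and the column $\{i,j\}$;
\item $\binom h2L$ items of size $1$ in the row $0$ and the column $0$.
\end{enumerate}
The targets are $(2h-1)L$ for each row $i\in[h]$, $3L$ for each column $\{i,j\}$, $\binom h2L$ for the row $0$, and $h^2L$ for the column $0$.
All numbers are polynomial in $n$.

Given a clique $v_1,\ldots,v_h$, take all items of the first three kinds that belong to its vertices and edges, and $(h-1)\sum_is(v_i)$ items of the fourth kind. This meets every target.

Conversely, take a solution and a row $i\in[h]$. It contains at most $2h-1$ chosen items of the first kind, so their values $s(v)$ sum to less than $L$.
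Thus these items alone cannot give a positive multiple of $L$. Two items of the second kind exceed the target. So exactly one item of the second kind is chosen, say for the vertex $v_i$.
The chosen items of the first kind then sum to $(h-1)(L+s(v_i))$. Hence there are $h-1$ of them and all belong to $v_i$, one in each column $\{i,j\}$.

In the column $\{i,j\}$, the chosen items of the third kind must therefore sum to $L-s(v_i)-s(v_j)$. Each is larger than $L/2$, so there is exactly one, and its size shows that $v_iv_j$ is an edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twinxp}]
Let $G$ be connected, and find by brute force a set $S$ of size $k$ as in the definition of the twin cover number. We may assume $k\geq1$.
By {\em cliques} we mean the components of $G-S$. A shortest path that meets $S$ has no two consecutive vertices outside $S$.
So the diameter is at most $2k$, and we may reject if $n>2kb+1$.

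Guess the positions of $S$. Cut $[n]$ at the ends of the segments and at the ends of the intervals $[x-b,x+b]$, where $x$ ranges over the guessed positions.
This gives $O(k)$ {\em pieces}. What remains is to put every vertex of $G-S$ in a piece within distance $b$ of its neighbours in $S$, so that each clique $Y$ lies in some {\em window} $[x_Y,x_Y+b]$.

Take such a placement, fix its windows, and sort the cliques by $x_Y$. Suppose that $Y$ precedes $Y'$, that they have the same neighbours in $S$, and that a vertex of $Y'$ is to the left of a vertex of $Y$.
Both positions lie in both windows, so the two vertices can be swapped. After finitely many swaps, cliques with the same neighbours in $S$ do not interleave.
Then at most $2^k$ cliques cross each cut, and only $O(k2^k)$ cliques meet more than one piece.

Guess these cliques and their windows. Guess also how many vertices of the other cliques lie in each piece. Dynamic programming over the vector of loads of the pieces decides, in time $n^{O(k)}$,
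whether the other cliques can be assigned to admissible pieces with these loads. Bipartite matching decides whether the guessed cliques can be placed on admissible positions of their windows
while leaving the required number of free positions in each piece; the free positions are claimed by dummy vertices.
If both tests succeed we obtain a $b$-ordering, because a piece has at most $b$ positions. The total time is $n^{O(k2^k)}$.
\end{proof}

\end{document}
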